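\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\x}{\mathbf x}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
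\newtheorem{Example}[Theorem]{Example}

\title[The Cayley--Sylvester theorem in prime characteristic]{Good filtrations of $\SL_2(\F)$-plethysms and the Cayley--Sylvester theorem in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cayley--Sylvester theorem counts the covariants of degree $b$ of a complex binary form of degree $a$ by means of a $q$-binomial coefficient. We determine, for all $a$, $b$ and $p$, when this count is correct in characteristic $p$. It is correct if and only if adding $a$ and $b$ in base $p$ produces a carry into every position $p,p^2,\ldots$ not exceeding $a$. This follows from a closed formula for the good filtration dimension of any tensor product of the plethysms $\Sym_a\Sym^bE$, where $E$ is the natural representation of $\SL_2$. The formula also settles the question for arbitrary systems of binary forms, classifies the tilting modules among the $\Sym_a\Sym^bE$, and applies to the Weyl module plethysms labelled by hook partitions. We show too that the number of extra covariants can be exponentially large. The main tool is a criterion, valid for all finite-dimensional rational $\SL_2$-modules, that reads good filtration dimension from the Jordan blocks of divided power operators.
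\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the natural representation of $G=\SL_2(\F)$, where $\F$ is algebraically closed. The upper symmetric power $\Sym^aE$ is the space of binary forms of degree $a$, and the lower symmetric power $\Sym_aV$ is the space of symmetric tensors in $V^{\otimes a}$. We study the plethysms
\[ W(a,b)=\Sym_a\Sym^bE. \]
A \emph{covariant} of degree $b$ and order $\ell$ of the binary form of degree $a$ is a $G$-equivariant polynomial map $\Sym^aE\to\Sym^\ell E$, homogeneous of degree $b$. These maps correspond to the highest weight vectors of weight $\ell$ in $W(a,b)$. Write $c_p(a,b,\ell)$ for the dimension of the space that they form when $\F$ has characteristic $p$. The theorem stated by Cayley \cite{Cayley} and proved by Sylvester \cite{Sylvester} is that
\begin{equation}\label{eq:CS}
c_0(a,b,\ell)\ \text{ is the coefficient of $q^{(ab-\ell)/2}$ in }\ (1-q)\qbinom{a+b}{a}.
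\end{equation}
Equivalently,~\eqref{eq:CS} decomposes $W(a,b)$ in characteristic zero as a sum of modules $\Sym^\ell E$. The analogue of such a decomposition in prime characteristic is a \emph{good filtration}, that is, a filtration whose layers are modules $\Sym^\ell E$.

Several classical isomorphisms between plethysms are now known over every field. They include Hermite reciprocity and the Wronskian isomorphism \cite{AFPRW,McDW}, and the hook and trinomial isomorphisms of Guti\'errez, Mart\'inez, Szwej and Wildon \cite{GMSW}. These results express other plethysms in terms of the modules $W(a,b)$, but say little about the structure of $W(a,b)$ itself. If $p>a$ then $W(a,b)$ is a summand of $(\Sym^bE)^{\otimes a}$, so it has a good filtration and~\eqref{eq:CS} remains true; see \cite{Geyer,DM} for invariant theory at large primes. For the finite groups $\Z/p\Z$ and $\SL_2(\F_p)$ see \cite{AF,Turek}.

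When $p\le a$ the count can fail. For instance, in characteristic $2$ the discriminant of $\alpha X^3+\beta X^2Y+\gamma XY^2+\delta Y^3$ is the square of the invariant $\alpha\delta+\beta\gamma$, whereas a complex cubic has no invariant of degree $2$. Our first main theorem says exactly when such failures occur.

From now on $\F$ has prime characteristic $p$. A \emph{level} is one of the numbers $p,p^2,p^3,\ldots$. The pair $(a,b)$ \emph{carries} at the level $Q$ if
\[ (a\bmod Q)+(b\bmod Q)\ge Q. \]

\begin{Theorem}[Cayley--Sylvester in characteristic $p$]\label{thm:CS}
Let $a,b\in\N$ and define $t\in\N_0$ by $p^t\le a<p^{t+1}$. The following are equivalent:
\begin{enumerate}
\item $c_p(a,b,\ell)=c_0(a,b,\ell)$ for every $\ell\in\N_0$;
\item $\Sym_a\Sym^bE$ has a good filtration;
\item $(a,b)$ carries at every level $Q\le a$;
\item $1+q+\cdots+q^{p^t-1}$ divides $\qbinom{a+b}{a}$.
\end{enumerate}
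\end{Theorem}

Thus in characteristic $2$ the classical count is right for the cubic precisely in odd degrees, and for the quintic precisely in degrees congruent to $3$ modulo $4$. If $p$ divides $a$ it is wrong in every positive degree. Otherwise it is right in infinitely many, for example whenever $p^t$ divides $b+1$.

Theorem~\ref{thm:CS} follows from a quantitative result. The \emph{good filtration dimension} $\gfd M$ of a module $M$, introduced by Friedlander and Parshall \cite{FP}, is the least $g$ for which there is an exact sequence $0\to M\to M^0\to\cdots\to M^g\to0$ in which each $M^j$ has a good filtration. For a level $Q$, set
\[ \sigma_Q(a,b)=\Bigl\lfloor\frac aQ\Bigr\rfloor b-(a\bmod Q)\Bigl\lfloor\frac bQ\Bigr\rfloor. \]

\begin{Theorem}[Good filtration dimension]\label{thm:gfd}
Let $a_1,b_1,\ldots,a_r,b_r\in\N_0$. Then
\[ \gfd\ \bigotimes_{j=1}^r\Sym_{a_j}\Sym^{b_j}E\;=\;\max_Q\ \sum_{j=1}^r\sigma_Q(a_j,b_j), \]
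where the maximum is over the levels $Q$ at which none of the pairs $(a_j,b_j)$ carries.
\end{Theorem}

All sufficiently large levels appear in this maximum and contribute $0$. The closest earlier results that we know concern the modules $W(a,1)=\Sym_aE$ and $W(1,b)=\Sym^bE$. Parker \cite{Parker} computed their filtration dimensions, and Cameron and Donkin \cite{CD} decided when $\Sym_aE\otimes\Sym^bE$ is tilting. Recall that a module is \emph{tilting} if both it and its dual have good filtrations. The indecomposable summands of a tilting module are determined by its character.

In part (iii) below, $\Delta^\lambda$ is the Weyl functor, $s_\lambda$ is the Schur function and $\Phi_Q$ is the $Q$th cyclotomic polynomial.

\begin{Corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item A system of binary forms of degrees $a_1,\ldots,a_r$ has as many independent joint covariants of multidegree $(b_1,\ldots,b_r)$ as in characteristic zero, in every order, if and only if $\sum_j\sigma_Q(a_j,b_j)\le0$ for each level $Q$ at which no pair $(a_j,b_j)$ carries.
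\item Let $a,b\in\N$. Then $\Sym_a\Sym^bE$ is tilting if and only if $(a,b)$ carries at every level $Q\le\max(a,b)$. In this case $\Sym_a\Sym^bE\cong\Sym_b\Sym^aE$.
\item Let $\lambda=(r+1,1^s)$ be a hook partition of $n$ and let $d\ge s$. Then
\[ \gfd\Delta^\lambda\Sym^dE=\max_Q\bigl(\sigma_Q(r,s)+\sigma_Q(n,d-s)\bigr), \]
over the levels $Q$ such that $\Phi_Q(q)$ does not divide $s_\lambda(1,q,\ldots,q^d)$. If $d\ge n^2$, this plethysm has a good filtration if and only if $\Phi_Q(q)$ divides $s_\lambda(1,q,\ldots,q^d)$ for every level $Q\le n$.
\end{enumerate}
\end{Corollary}

Our last theorem shows that the error in the classical count can be large.

\begin{Theorem}[Extra covariants]\label{thm:extra}
Suppose that $(a,b)$ does not carry at the level $Q$. Then
\[ \sum_{\ell}(\ell+1)\bigl(c_p(a,b,\ell)-c_0(a,b,\ell)\bigr) \]
is at least the number of partitions of size less than $\sigma_Q(a,b)/(2Q)$ that fit in the $\lfloor a/Q\rfloor\times\lfloor b/Q\rfloor$ rectangle.
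\end{Theorem}

If $a=b=pk$ with $k$ odd, the bound for $Q=p$ is $\frac12\binom{2k}{k}$. Since the orders are at most $p^2k^2$, some single order then has exponentially many extra covariants.

The proofs have three ingredients. The first is Theorem~\ref{thm:criterion}, which detects the good filtration dimension of an arbitrary module by the weights of the short Jordan blocks of the divided powers $e^{(p^i)}$. The idea of testing one operator at a time comes from the theory of modules over the Steenrod algebra \cite{AM,MW}. The second is a decomposition of $W(a,b)$ at each level that lifts Lucas' congruence for binomial coefficients. It is proved in the symmetric polynomial model of \cite{GMSW}. The third is that the pieces in this decomposition become tilting when tensored with a Steinberg module. Here modular Hermite reciprocity is essential.

We do not obtain a formula for $c_p(a,b,\ell)$ when~\eqref{eq:CS} fails. We also leave open the extension of Corollary~\ref{cor:main}(iii) beyond hooks: \emph{what is the good filtration dimension of $\Delta^\lambda\Sym^dE$ for a general partition $\lambda$?}

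\section{Preliminaries}

\subsection{Basic definitions}
All $G$-modules are rational and finite-dimensional. They are graded by weights. Fix a basis $X,Y$ of $E$, of weights $1$ and $-1$. Let $B$ be the subgroup of upper triangular matrices and let $U$ be its unipotent radical. The element $U(z)\in U$ with upper right entry $z$ fixes $X$ and sends $Y$ to $zX+Y$. On any $G$-module it acts as
\[ U(z)=\sum_{k\ge0}z^ke^{(k)}, \]
where the \emph{divided power} $e^{(k)}$ raises weights by $2k$. We write $M^{(i)}$ for the $i$th Frobenius twist of $M$, and $G_i$ and $U_i$ for the Frobenius kernels. If $M$ is graded, then $M_w$ is its weight space of weight $w$ and $M\langle c\rangle$ is obtained by adding $c$ to every weight.

\subsection{Good filtrations and tilting modules}\label{subsec:good}
Set $\nabla(\ell)=\Sym^\ell E$ and $\Delta(\ell)=\Sym_\ell E\cong\nabla(\ell)^\star$. We call a module \emph{good} if it has a good filtration. We use the following facts from \cite[II.4.13, II.4.16, II.4.21 and Chapter~E]{Jantzen}.

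A module $M$ is good if and only if $\Ext_G^j(\Delta(\ell),M)=H^j(G,\nabla(\ell)\otimes M)$ vanishes for all $j>0$ and all $\ell$. In this case the multiplicity of $\nabla(\ell)$ as a layer is $\dim\Hom_G(\Delta(\ell),M)$. Summands and tensor products of good modules are good. By the tensor identity and Kempf's vanishing theorem, $\nabla(\ell)\otimes M$ is good for any $M$ once $\ell$ is at least the largest weight of $M$.

Tilting modules are determined by their characters, so they are self-dual. The indecomposable tilting module $T(\ell)$ surjects onto $\nabla(\ell)$, with kernel filtered by modules $\nabla(\ell')$ having $\ell'<\ell$. Induction on $\ell$ therefore gives
\begin{equation}\label{eq:test}
M\text{ is good}\iff H^j(G,T\otimes M)=0\text{ for all $j>0$ and all tilting modules $T$.}
\end{equation}

\subsection{Steinberg modules}\label{subsec:Steinberg}
For $P=p^i$ with $i\in\N_0$, let $\St_P=\Sym^{P-1}E$. Note that we index Steinberg modules by dimension, so that $\St_1=\F$. The next facts are in \cite[II.3.18--3.19 and II.10.2--10.5]{Jantzen}.

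The module $\St_P$ is simple and tilting, and it is injective for $G_i$. The functor $N\mapsto\St_P\otimes N^{(i)}$ is an equivalence onto a sum of blocks, and it takes $\nabla(\ell)$ to $\nabla(P\ell+P-1)$. Hence $N$ is good if and only if $\St_P\otimes N^{(i)}$ is good, and $\St_P\otimes\St_{P'}^{(i)}\cong\St_{PP'}$. For every module $M$, the module $\St_P\otimes\Hom_{G_i}(\St_P,M)$ is a summand of $M$.

Since $\St_P$ is self-dual, it is a summand of $\St_P^{\otimes3}$. Consequently
\begin{equation}\label{eq:product}
\text{if $\St_P\otimes M$ and $\St_P\otimes N$ are good, then so is $\St_P\otimes M\otimes N$.}
\end{equation}
Every module $M$ embeds in a good module, namely $\St_P\otimes\St_P\otimes M$ for large $P$. By dimension shifting, $\gfd M\le g$ if and only if $\Ext^j_G(\Delta(\ell),M)=0$ for all $j>g$ and all $\ell$.

\subsection{Plethysms and covariants}
The Wronskian isomorphism and Hermite reciprocity \cite[Theorem~1.4 and Corollary~1.5]{McDW} give
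\begin{equation}\label{eq:Wronskian}
W(a,b)\cong\bw{a}\Sym^{a+b-1}E,\qquad W(a,b)^\star\cong W(b,a).
\end{equation}
The polynomial functions of degree $b$ on $\Sym^aE$ form the module $W(b,a)^\star\cong W(a,b)$. So
\[ c_p(a,b,\ell)=\dim\bigl(W(a,b)\otimes\nabla(\ell)\bigr)^G=\dim\Hom_G\bigl(\Delta(\ell),W(a,b)\bigr). \]
Joint covariants of a system of forms are counted in the same way, using $\bigotimes_jW(a_j,b_j)$. The following lemma is standard; compare \cite{Friedlander}.

\begin{Lemma}\label{lem:hull}
Let $M$ be a $G$-module and let $c(\ell)=\dim\Hom_G(\Delta(\ell),M)$. Then $M$ has a filtration with layers $L_0,L_1,\ldots$ that fit in exact sequences
\[ 0\to L_\ell\to\nabla(\ell)^{\oplus c(\ell)}\to C_\ell\to0. \]
In particular $\sum_\ell\dim C_\ell=\sum_\ell(\ell+1)c(\ell)-\dim M$. Moreover $M$ is good if and only if its character is $\sum_\ell c(\ell)\operatorname{ch}\nabla(\ell)$.
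\end{Lemma}

\begin{proof}
Let $F_\ell$ be the largest submodule of $M$ with all weights at most $\ell$, and set $L_\ell=F_\ell/F_{\ell-1}$. By the universal property of $\Delta(\ell)$, the weight $\ell$ has multiplicity $c(\ell)$ in $F_\ell$, and so in $L_\ell$. Every simple submodule of $L_\ell$ has highest weight $\ell$. Among modules with weights at most $\ell$, the injective hull of this simple module is $\nabla(\ell)$. So the hull of $L_\ell$ is a sum of copies of $\nabla(\ell)$, and comparing weight spaces of weight $\ell$ shows that there are $c(\ell)$ of them.

If $M$ has the stated character then every $C_\ell$ is zero, so $M$ is good. The converse was noted in \S\ref{subsec:good}.
\end{proof}

\subsection{$q$-binomial coefficients and carries}
Let $[n]_q=1+q+\cdots+q^{n-1}$. Give a vector of weight $w$ the degree $w/2$. Up to a power of $q$, the graded dimension of $\St_P$ is then $[P]_q$, and that of $W(a,b)$ is
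\[ \qbinom{a+b}{a}=\prod_{k=1}^a\frac{[b+k]_q}{[k]_q}. \]
The multiplicity of $\Phi_Q(q)$ in this product is $\lfloor(a+b)/Q\rfloor-\lfloor a/Q\rfloor-\lfloor b/Q\rfloor$. Therefore
\begin{equation}\label{eq:carry}
\Phi_Q(q)\text{ divides }\qbinom{a+b}{a}\iff(a,b)\text{ carries at }Q.
\end{equation}

\section{Strings and a criterion for good filtrations}

\subsection{Strings}
Fix a level $Q$ and set $P=Q/p$. The operator $u=e^{(P)}$ raises weights by $2P$ and satisfies $u^p=0$. Every finite-dimensional graded $\F[u]/(u^p)$-module $M$ is a direct sum of \emph{strings}. A string has a basis $v,uv,\ldots,u^{k-1}v$ of weight vectors, where $u^kv=0$ and $1\le k\le p$. We call $v$ its \emph{bottom} and $u^{k-1}v$ its \emph{top}. The string is \emph{short} if $k<p$. The tops and the bottoms of the short strings give bases of the graded spaces
\[ h^+(M)=\ker u/\im u^{p-1}\qquad\text{and}\qquad h^-(M)=\ker u^{p-1}/\im u, \]
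respectively.

These spaces are the cohomology of the complex whose maps are alternately $u$ and $u^{p-1}$. So a short exact sequence $0\to M'\to M\to M''\to0$ gives a long exact sequence
\begin{multline}\label{eq:long}
\cdots\to h^-(M'')_{w-2Q+2P}\to h^+(M')_w\to h^+(M)_w\to h^+(M'')_w\\
\to h^-(M')_{w+2P}\to h^-(M)_{w+2P}\to h^-(M'')_{w+2P}\to h^+(M')_{w+2Q}\to\cdots.
\end{multline}

\begin{Definition}
Let $g\in\Z$. We say that $M$ is \emph{$g$-bounded at level $Q$} if
\[ h^+(M)_w=0\ \text{ for }w\ge gQ+Q-P\qquad\text{and}\qquad h^-(M)_w=0\ \text{ for }w\ge gQ+P. \]
\end{Definition}

A $g$-bounded module is also $(g+1)$-bounded, and its summands are $g$-bounded. If $M$ is $0$-bounded then $M\langle gQ\rangle$ is $g$-bounded.

\begin{Lemma}\label{lem:bounded}
Let $0\to M'\to M\to M''\to0$ be exact, and fix a level.
\begin{enumerate}
\item If $M'$ and $M''$ are $g$-bounded, then so is $M$.
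\item If $M$ is $g$-bounded, then $M''$ is $g$-bounded if and only if $M'$ is $(g+1)$-bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is immediate from~\eqref{eq:long}. If $M$ is $g$-bounded then~\eqref{eq:long} gives
\begin{align*}
h^+(M'')_w&\cong h^-(M')_{w+2P}&&\text{for }w\ge gQ+Q-P,\\
h^-(M'')_w&\cong h^+(M')_{w+2Q-2P}&&\text{for }w\ge gQ+P.
\end{align*}
The weights on the right start at $(g+1)Q+P$ and $(g+1)Q+Q-P$. This proves (ii).
\end{proof}

\subsection{Polynomial identification of symmetric powers}
Let $V_n=\Sym^{n-1}E$ for $n\in\N$, and let $V_0=0$. Setting $X=1$ and $Y=x$ identifies $V_n$ with the polynomials in $x$ of degree less than $n$. The monomial $x^k$ has weight $n-1-2k$, and $U(z)$ acts by $x\mapsto x+z$.

Let $A_Q$ be the graded Hopf algebra spanned by the $e^{(k)}$ with $k<Q$. It contains $u$, and its action records the action of $U(z)$ modulo $z^Q$. Since $(x+z)^Q=x^Q+z^Q$, multiplication by $x^Q$ commutes with $A_Q$. Hence if $n=mQ+s$ with $0\le s<Q$, there is an isomorphism of graded $A_Q$-modules
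\begin{equation}\label{eq:split}
V_n\cong V_s\langle-mQ\rangle\oplus\bigoplus_{k=0}^{m-1}V_Q\langle n-Q-2kQ\rangle.
\end{equation}
By Lucas' congruence, $u\cdot x^{jP+c}=jx^{(j-1)P+c}$ for $0\le j<p$ and $0\le c<P$. In particular $V_Q$ has no short strings.

\begin{Lemma}\label{lem:goodBounded}
Every good module is $0$-bounded at every level.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:bounded}(i) and~\eqref{eq:split}, it suffices to treat $V_s$ with $s<Q$. Its strings have tops $x^c$ with $0\le c<\min(s,P)$. If the string with top $x^c$ has dimension $k$, then $s\le c+kP$. Its top therefore has weight $s-1-2c<kP$, and its bottom has weight less than $kP-2(k-1)P\le P$. For a short string, $kP\le Q-P$.
\end{proof}

\subsection{A vanishing lemma at the first level}

\begin{Lemma}\label{lem:vanishing}
Suppose that the $G$-module $N$ is $0$-bounded at level $p$ and that $\St_p\otimes N$ is good. Then $H^j(G,N)=0$ for all $j>0$.
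\end{Lemma}

\begin{proof}
Let $\Omega$ be the kernel of the evaluation map $\St_p\otimes\St_p\to\F$, and set $N_{[k]}=\Omega^{\otimes k}\otimes N$. Evaluation splits after tensoring with $\St_p$, so $\St_p\otimes\Omega$ is a summand of $\St_p^{\otimes3}$. Hence $\St_p\otimes N_{[k]}$ is a summand of $\St_p^{\otimes(2k+1)}\otimes N$, and is good. Thus the exact sequences
\[ 0\to N_{[k+1]}\to\St_p\otimes\St_p\otimes N_{[k]}\to N_{[k]}\to0 \]
have good middle terms. By Lemmas~\ref{lem:bounded}(ii) and~\ref{lem:goodBounded}, $N_{[k]}$ is $k$-bounded at level $p$. Moreover, for fixed $j>0$ we have
\[ H^j(G,N)\cong H^{j+k}(G,N_{[k]})\cong H^{j+k}(B,N_{[k]}), \]
where the second isomorphism is \cite[II.4.7]{Jantzen}. We show that the last group is zero for large~$k$.

In the Lyndon--Hochschild--Serre spectral sequence for the normal subgroup $U_1$ of $B$, the term $E_2^{r,s}$ is the weight zero part of $H^r\bigl(U/U_1,H^s(U_1,N_{[k]})\bigr)$. The normalized Hochschild complex of $U/U_1$ with coefficients in $M$ has $M\otimes(z^p\F[z^p])^{\otimes r}$ in degree $r$, and $z$ has weight $-2$. So $E_2^{r,s}=0$ unless $H^s(U_1,N_{[k]})$ has a weight at least $2pr$. Suppose that $r+s=j+k$.

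If $s=0$, the weights in question are at most $(2p-2)k+w_0$, where $w_0$ is the largest weight of $N$. For large $k$ this is less than $2p(j+k)=2pr$.

If $s>0$, the periodic resolution of the trivial module for $\F[u]/(u^p)$, with $u=e^{(1)}$, gives
\[ H^s(U_1,N_{[k]})\cong\begin{cases}h^+(N_{[k]})\langle-ps\rangle&\text{if $s$ is even,}\\ h^-(N_{[k]})\langle-ps+p-2\rangle&\text{if $s$ is odd.}\end{cases} \]
The weights of $h^+(N_{[k]})$ are at most $kp+p-2$, and those of $h^-(N_{[k]})$ are at most $kp$. In either case the weights of $H^s(U_1,N_{[k]})$ are at most
\[ (k-s)p+p-2=(r-j+1)p-2<2pr. \]
So all terms of total degree $j+k$ vanish.
\end{proof}

\subsection{The criterion}
To pass between levels we use the functors $\Hom_{G_i}(\St_P,T\otimes-)$. Functors of this kind are used to study good filtrations in \cite[\S3]{BNPS}.

\begin{Theorem}[String criterion]\label{thm:criterion}
Let $M$ be a $G$-module and let $g\in\N_0$. Then $\gfd M\le g$ if and only if $T\otimes\St_{Q/p}\otimes M$ is $g$-bounded at level $Q$, for every level $Q$ and every tilting module $T$.
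\end{Theorem}

\begin{proof}
Suppose that $g\ge1$, and choose an exact sequence $0\to M\to M^0\to M''\to0$ with $M^0$ good. Then $\gfd M\le g$ if and only if $\gfd M''\le g-1$. Each $T\otimes\St_{Q/p}\otimes M^0$ is good. So by Lemmas~\ref{lem:bounded}(ii) and~\ref{lem:goodBounded}, the string condition holds for $M$ and $g$ if and only if it holds for $M''$ and $g-1$. We may therefore assume that $g=0$.

If $M$ is good, the string condition holds by Lemma~\ref{lem:goodBounded}. Conversely, suppose that it holds. We prove that $\St_P\otimes M$ is good by downward induction on $P=p^i$. This is true for large $P$ by \S\ref{subsec:good}, and the case $P=1$ is the desired conclusion.

Let $Q=pP$ and assume that $\St_Q\otimes M$ is good. Given a tilting module $T$, define the $G$-module $N$ by
\[ N^{(i)}=\Hom_{G_i}(\St_P,T\otimes M)\cong(T\otimes\St_P\otimes M)^{G_i}. \]
Since $T\otimes\St_P\otimes M$ is injective for $G_i$, we have
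\begin{equation}\label{eq:descent}
H^j(G,T\otimes\St_P\otimes M)\cong H^j(G/G_i,N^{(i)})\cong H^j(G,N).
\end{equation}
By \S\ref{subsec:Steinberg}, $\St_P\otimes N^{(i)}$ is a summand of $T\otimes M$. As $\St_P$ is a summand of its tensor cube, it follows that
\begin{equation}\label{eq:summand}
\St_P\otimes N^{(i)}\text{ is a summand of }T'\otimes\St_P\otimes M,
\end{equation}
where $T'$ is the tilting module $\St_P\otimes T$. We use this to check the two hypotheses of Lemma~\ref{lem:vanishing}.

First, $\St_P\otimes N^{(i)}$ is $0$-bounded at level $Q$. The operator $e^{(P)}$ kills $\St_P$, and $e^{(k)}$ kills $N^{(i)}$ for $0<k<P$. So $e^{(P)}$ acts on the tensor product as $1\otimes e^{(1)}$, where $e^{(1)}$ is the operator on $N$. Take a short string of $N$ at level $p$, with top of weight $w^+$ and bottom of weight $w^-$. Tensoring it with the highest weight vector of $\St_P$ gives a short string at level $Q$. Hence
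\[ P-1+Pw^+<Q-P\qquad\text{and}\qquad P-1+Pw^-<P. \]
Thus $w^+\le p-2$ and $w^-\le0$, so $N$ is $0$-bounded at level $p$.

Second, tensoring~\eqref{eq:summand} with $\St_p^{(i)}$ shows that $\St_P\otimes(\St_p\otimes N)^{(i)}$ is a summand of the good module $T'\otimes\St_Q\otimes M$. So $\St_p\otimes N$ is good.

By Lemma~\ref{lem:vanishing}, the groups~\eqref{eq:descent} vanish for $j>0$. Since $T$ was arbitrary,~\eqref{eq:test} shows that $\St_P\otimes M$ is good.
\end{proof}

\section{Symmetric polynomials and the strings of a plethysm}

Throughout this section $Q$ is a level, $P=Q/p$ and $u=e^{(P)}$. We call a graded $A_Q$-module $M$ \emph{negligible} if $M\otimes N$ has no short strings for every finite-dimensional graded $A_Q$-module $N$. A tensor product with a negligible factor is negligible.

\subsection{Exterior powers of a Steinberg module}
At level $p$, the results of this subsection and the next are Lie algebra analogues of results of Almkvist and Fossum \cite{AF} for the cyclic group of order $p$. See \cite{Elmer} for related results on elementary abelian groups.

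\begin{Lemma}\label{lem:free}
If $0<j<Q$ then $\bw{j}V_Q$ is negligible.
\end{Lemma}

\begin{proof}
Let $\x=(x_1,\ldots,x_j)$ and identify $V_Q^{\otimes j}$ with $\F[\x]/(x_1^Q,\ldots,x_j^Q)$. Modulo $z^Q$, the element $U(z)$ acts as the ring automorphism $\x\mapsto\x+z$ that adds $z$ to each variable. Realize $M=\bw{j}V_Q$ as the image of the antisymmetrization map. Then $M$ is stable under multiplication by the ring $\Lambda[\x]$ of symmetric polynomials.

Write $j=p^cm$ with $p\nmid m$, and note that $p^c\le P$. The elementary symmetric polynomials $\varepsilon_k$ satisfy
\[ \varepsilon_k(\x+z)=\sum_{h=0}^k\binom{j-h}{k-h}z^{k-h}\varepsilon_h(\x). \]
In $\F$ we have $\binom jk=0$ for $0<k<p^c$, and $\binom{j}{p^c}=m$. Let $I$ be the ideal of $\Lambda[\x]$ generated by the $\varepsilon_k$ with $0<k<p^c$. It follows that translation maps $I$ into $I[z]$, and that the polynomial $y=(\varepsilon_{p^c}/m)^{P/p^c}$ satisfies
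\[ y(\x+z)\equiv y(\x)+z^P\pmod{I[z]}. \]
The ideal $I$ is generated in positive degrees, so the $I^kM$ form a finite filtration of $M$ by graded $A_Q$-submodules.

Let $L$ be a layer of this filtration and let $N$ be any graded $A_Q$-module. Let $y$ act on the first factor of $L\otimes N$. Then $U(z)y=(y+z^P)U(z)$ modulo $z^Q$. Comparing coefficients of $z^P$ gives $uy-yu=1$. So if $uv=0$ then
\[ u^{p-1}y^{p-1}v=(p-1)!\,v=-v. \]
Thus $h^+(L\otimes N)=0$ for every layer, and $h^+(M\otimes N)=0$ by~\eqref{eq:long}.
\end{proof}

\subsection{A Lucas decomposition}

\begin{Proposition}\label{prop:Lucas}
Let $a=a'Q+\bar a$ and $b=b'Q+\bar b$, where $0\le\bar a,\bar b<Q$. If $(a,b)$ carries at $Q$ then $W(a,b)$ is negligible. Otherwise, as a graded $A_Q$-module, $W(a,b)$ is the direct sum of a negligible module and
\[ \bigoplus_\mu W(\bar a,\bar b)\bigl\langle Q\bigl(\sigma_Q(a,b)-2Q|\mu|\bigr)\bigr\rangle, \]
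where $\mu$ runs over the partitions that fit in the $a'\times b'$ rectangle.
\end{Proposition}

\begin{proof}
Let $n=a+b=mQ+s$ with $0\le s<Q$. By~\eqref{eq:Wronskian} and~\eqref{eq:split}, $W(a,b)\cong\bw{a}V_n$ is the direct sum of the modules
\[ \bw{j}\bigl(V_s\langle-mQ\rangle\bigr)\otimes\bigotimes_{k=0}^{m-1}\bw{j_k}\bigl(V_Q\langle n-Q-2kQ\rangle\bigr) \]
with $j+j_0+\cdots+j_{m-1}=a$, $0\le j\le s$ and $0\le j_k\le Q$. By Lemma~\ref{lem:free}, such a summand is negligible unless every $j_k$ is $0$ or $Q$. In that case $j=\bar a$.

If $(a,b)$ carries then $s=\bar a+\bar b-Q<\bar a$, so every summand is negligible. If not, then $s=\bar a+\bar b$ and $m=a'+b'$. The remaining summands are indexed by the $a'$-subsets $S=\{k:j_k=Q\}$ of $\{0,\ldots,m-1\}$. These subsets correspond to the partitions $\mu$ in the statement, with $\sum_{k\in S}k=\binom{a'}2+|\mu|$. Since $\bw{Q}V_Q$ is trivial, the summand for $S$ is $\bw{\bar a}V_s\cong W(\bar a,\bar b)$ shifted by
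\begin{align*}
-\bar amQ+Q\sum_{k\in S}(n-Q-2kQ)&=Q\bigl(-\bar a(a'+b')+a'(\bar a+b)-2Q|\mu|\bigr)\\
&=Q\bigl(a'b-\bar ab'-2Q|\mu|\bigr).\qedhere
\end{align*}
\end{proof}

\subsection{Small plethysms tensored with a Steinberg module}
It remains to understand $W(\bar a,\bar b)$. Tensoring with a Steinberg module to produce a good filtration is a familiar device; see \cite{KN,BNPS}. We need the size of the Steinberg module to depend sharply on the degree of the outer functor.

We use two facts about the simple strict polynomial functors of degree $n$, which are labelled by the partitions of $n$. If the partition is $p$-restricted, the functor is a quotient of the $n$th tensor power \cite[\S6.4]{Green}. Otherwise, by Steinberg's tensor product theorem \cite[II.3.17]{Jantzen}, it has the form $L_0\otimes L_1^{(1)}$, where $L_0$ and $L_1$ are simple and $\deg L_1>0$.

\begin{Proposition}\label{prop:Steinberg}
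Let $V=\Sym^bE$, and let $F$ be a strict polynomial functor, homogeneous of degree $n<pP$. Then $\St_P\otimes F(V)$ is good.
\end{Proposition}

\begin{proof}
We use induction on $n$, for all $P$ at once. The case $n=0$ is clear. Let $g$ be the maximum of $\gfd(\St_P\otimes L(V))$ over the simple functors $L$ of degree $n$. It is finite, as every finite-dimensional module has finite good filtration dimension \cite{FP}. Taking composition series shows that $\gfd(\St_P\otimes F(V))\le g$ for every $F$ of degree $n$. We must show that $g=0$.

Suppose that $L=L_0\otimes L_1^{(1)}$ with $\deg L_1>0$. Then $n\ge p$, so $P\ge p$. Both $L_0$ and $L_1$ have degree less than $n$, and $\deg L_1<P$. By induction, $\St_P\otimes L_0(V)$ and $\St_{P/p}\otimes L_1(V)$ are good. Since $L_1$ and $V$ are defined over $\F_p$, we have
\[ \St_P\otimes L_1^{(1)}(V)\cong\St_p\otimes\bigl(\St_{P/p}\otimes L_1(V)\bigr)^{(1)}, \]
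and this module is good. By~\eqref{eq:product}, $\St_P\otimes L(V)$ is good.

For any other $L$ there is an exact sequence $0\to K(V)\to V^{\otimes n}\to L(V)\to0$, where $K$ has degree $n$. As $\St_P\otimes V^{\otimes n}$ is good, $\gfd(\St_P\otimes L(V))\le\max(g-1,0)$. Hence $g\le\max(g-1,0)$, and so $g=0$.
\end{proof}

\begin{Corollary}\label{cor:small}
Suppose that $a_j+b_j<Q$ for $1\le j\le r$. Then
\[ Z=\St_P\otimes\bigotimes_{j=1}^rW(a_j,b_j) \]
is tilting, and at level $Q$ it has a short string whose top has non-negative weight.
\end{Corollary}

\begin{proof}
Since each $a_j<Q$, Proposition~\ref{prop:Steinberg} and~\eqref{eq:product} show that $Z$ is good. By Hermite reciprocity~\eqref{eq:Wronskian}, $Z^\star$ is obtained by exchanging each $a_j$ with $b_j$, so it is good too. Hence $Z$ is tilting, and therefore self-dual.

Up to a power of $q$, the graded dimension of $Z$ is $[P]_q\prod_j\qbinom{a_j+b_j}{a_j}$. By~\eqref{eq:carry}, it is not divisible by $\Phi_Q(q)$. A string of dimension $p$ contributes a power of $q$ times
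\[ 1+q^P+\cdots+q^{(p-1)P}=\Phi_Q(q). \]
So $Z$ has a short string, say with bottom and top of weights $w^-\le w^+$. On the dual, $u$ acts as $(-1)^P$ times its transpose. Thus $Z\cong Z^\star$ also has a short string whose top has weight $-w^-$. One of $w^+$ and $-w^-$ is non-negative.
\end{proof}

\section{Good filtration dimension --- Proof of Theorem~\ref{thm:gfd}}

\begin{proof}[Proof of Theorem~\ref{thm:gfd}]
Let $W=\bigotimes_jW(a_j,b_j)$ and let $g\in\N_0$. We apply Theorem~\ref{thm:criterion}, one level $Q=pP$ at a time.

If some pair $(a_j,b_j)$ carries at $Q$, then $W$ is negligible by Proposition~\ref{prop:Lucas}. No module $T\otimes\St_P\otimes W$ has short strings, so this level imposes no condition on $g$.

Suppose that no pair carries at $Q$. Set $\sigma=\sum_j\sigma_Q(a_j,b_j)$ and
\[ Z=\St_P\otimes\bigotimes_jW(a_j\bmod Q,\ b_j\bmod Q). \]
By Proposition~\ref{prop:Lucas}, the graded $A_Q$-module $\St_P\otimes W$ is the direct sum of a negligible module and
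\begin{equation}\label{eq:pieces}
\bigoplus_{\mu^1,\ldots,\mu^r}Z\bigl\langle Q\bigl(\sigma-2Q(|\mu^1|+\cdots+|\mu^r|)\bigr)\bigr\rangle,
\end{equation}
where $\mu^j$ fits in the $\lfloor a_j/Q\rfloor\times\lfloor b_j/Q\rfloor$ rectangle. The largest shift is $\sigma Q$. By Corollary~\ref{cor:small} and Lemma~\ref{lem:goodBounded}, $T\otimes Z$ is $0$-bounded for every tilting module $T$. So if $\sigma\le g$, every $T\otimes\St_P\otimes W$ is $g$-bounded at level $Q$.

Conversely, Corollary~\ref{cor:small} gives a short string in $Z\langle\sigma Q\rangle$ whose top has weight at least $\sigma Q$. If $\St_P\otimes W$ is $g$-bounded then $\sigma Q<gQ+Q-P$, and so $\sigma\le g$.

Thus $\gfd W\le g$ if and only if $\sum_j\sigma_Q(a_j,b_j)\le g$ at every level without a carry.
\end{proof}

\section{Counting covariants --- Proofs of Theorems~\ref{thm:CS} and~\ref{thm:extra}}

We first record the sign of $\sigma_Q$. Since $a\bmod Q\le Q-1$ and $\lfloor b/Q\rfloor\le b/Q$, the definition gives
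\begin{equation}\label{eq:sign}
-b\le\sigma_Q(a,b)\le0\ \text{ if }Q>a,\qquad\qquad\sigma_Q(a,b)\ge b/Q\ \text{ if }Q\le a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
The character of $W(a,b)$ does not depend on the field, so it equals $\sum_\ell c_0(a,b,\ell)\operatorname{ch}\nabla(\ell)$. Hence (i) and (ii) are equivalent by Lemma~\ref{lem:hull}. Since $b\ge1$, we see from~\eqref{eq:sign} that $\sigma_Q(a,b)>0$ exactly when $Q\le a$. So (ii) and (iii) are equivalent by Theorem~\ref{thm:gfd}. Finally $[p^t]_q=\Phi_p(q)\Phi_{p^2}(q)\cdots\Phi_{p^t}(q)$, so (iii) and (iv) are equivalent by~\eqref{eq:carry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Apply Lemma~\ref{lem:hull} to $W=W(a,b)$ and set $C=\bigoplus_\ell C_\ell$. The sum in the theorem equals $\dim C$. Let $P=Q/p$, and let $\sigma$ and $Z$ be as in~\eqref{eq:pieces}, with $r=1$. By Corollary~\ref{cor:small}, $Z$ has a short string whose top has weight $\tau\ge0$.

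For each $m\in\N_0$ with $2Qm<\sigma$, set
\[ w_m=\tau+Q(\sigma-2Qm)\ge Q, \]
and let $\pi_m$ be the number of partitions of $m$ in the rectangle. By~\eqref{eq:pieces} and~\eqref{eq:long},
\[ \pi_m\le\dim h^+(\St_P\otimes W)_{w_m}\le\sum_\ell\dim h^+(\St_P\otimes L_\ell)_{w_m}. \]
Lemma~\ref{lem:goodBounded} gives $h^+(\St_P\otimes\nabla(\ell))_{w_m}=0$. So, again by~\eqref{eq:long}, $h^+(\St_P\otimes L_\ell)_{w_m}$ is a quotient of $h^-(\St_P\otimes C_\ell)_{w_m-2Q+2P}$. Therefore
\[ \pi_m\le\dim(\St_P\otimes C)_{w_m-2Q+2P}. \]
The weights of $\St_P$ have multiplicity one and differ by less than $2P$, while distinct $w_m$ differ by at least $2Q^2$. Each vector in a weight basis of $C$ thus contributes at most once to the sum of the right-hand sides over $m$. Hence $\sum_m\pi_m\le\dim C$.
\end{proof}

\begin{Example}
Let $p=2$ and $a=b=5$. The pair $(5,5)$ carries at the levels $2$ and $8$, and at no others. Since $\sigma_4(5,5)=4$, the module $\Sym_5\Sym^5E$ has good filtration dimension $4$. So the binary quintic has extra covariants of degree $5$, although there are no short strings at the first level.
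\end{Example}

\section{Systems, tilting modules and hooks --- Proof of Corollary~\ref{cor:main}}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:hull}, the numbers of joint covariants agree with those in characteristic zero if and only if $\bigotimes_jW(a_j,b_j)$ is good. So (i) follows from Theorem~\ref{thm:gfd}.

By~\eqref{eq:Wronskian}, $W(a,b)$ is tilting if and only if $W(a,b)$ and $W(b,a)$ are both good. Theorem~\ref{thm:CS} gives the criterion in (ii). The isomorphism follows because tilting modules are self-dual.

For (iii) we use the isomorphism
\[ \Delta^{(r+1,1^s)}\Sym^dE\cong W(r,s)\otimes W(n,d-s) \]
of \cite[Theorem~1.1]{GMSW}. On characters it says that $s_\lambda(1,q,\ldots,q^d)$ is a power of $q$ times $\qbinom{r+s}{r}\qbinom{n+d-s}{n}$. By~\eqref{eq:carry}, $\Phi_Q(q)$ divides this polynomial exactly when $(r,s)$ or $(n,d-s)$ carries at $Q$. The formula now follows from Theorem~\ref{thm:gfd}.

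Finally let $d\ge n^2$. If $Q>n$, both terms in the formula are non-positive by~\eqref{eq:sign}. If $Q\le n$, then~\eqref{eq:sign} and $s\le n-1$ give
\[ \sigma_Q(r,s)+\sigma_Q(n,d-s)\ge-s+\frac{d-s}{n}>-s+n-1\ge0. \]
So the maximum is zero if and only if no level $Q\le n$ appears in it.
\end{proof}

\begin{Example}
Let $p=2$. The pair $(5,3)$ carries at $2$ and $4$, so $\Sym_5\Sym^3E$ is tilting. By~\eqref{eq:CS}, its good filtration has layers $\nabla(\ell)$ for $\ell=15,11,9,7,5,3$. Comparing characters gives
\[ \Sym_5\Sym^3E\cong T(15)\oplus T(11)\oplus T(9)\oplus T(7)\cong\Sym_3\Sym^5E. \]
\end{Example}

\begin{Example}
In a system, one form can compensate for another. Let $p=2$ and take a quadratic form and a linear form, in multidegree $(b,c)$. Only the level $2$ can give a positive sum in Corollary~\ref{cor:main}(i). If $c$ is odd then $(1,c)$ carries there. If $c$ is even then neither pair carries, and the sum is $b-c/2$. So the classical count of joint covariants is correct if and only if $c$ is odd or $c\ge2b$.
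\end{Example}

\end{document}
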